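# The attractor of the heat equation with a Heaviside source: uniqueness, gradient structure and all connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-u_{xx}\in b(t)H_0(u)+\omega(t)u$ on an interval, with bounded measurable coefficients and no sign restriction on $u$. We prove a Sturm theorem for all solutions and deduce that $0$ is the only point of the attractor at which forward uniqueness fails. We show that the dynamics is gradient-like and determine all connections between the nonautonomous equilibria. For constant coefficients this proves the conjecture, arising from work of Arrieta, Rodríguez-Bernal and Valero, that the connections are those of the Chafee–Infante equation. We also determine the connections between the nonzero equilibria of the nonautonomous Chafee–Infante equation.

## 1. Introduction

Consider
$$u_t-u_{xx}\in b(t)H_0(u)+\omega(t)u\quad(0<x<1),\qquad u(t,0)=u(t,1)=0,\tag{1}$$
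where $H_0(s)=\{\operatorname{sgn}s\}$ for $s\neq0$ and $H_0(0)=[-1,1]$. Throughout, $b$ and $\omega$ are measurable and
$$0<b_0\le b(t)\le b_1,\qquad 0\le\omega(t)\le\omega_1<\pi^2 .$$
A *solution* on $[\tau,\infty)$ is a mild solution $u\in C([\tau,\infty);L^2)$ of $u_t-u_{xx}=bh+\omega u$, for some measurable $h\in H_0(u)$. Solutions need not be unique. Let $\mathcal K$ be the set of solutions defined for all $t\in\mathbb R$ and bounded in $L^2$. The pullback attractor is $\mathcal A(t)=\{u(t):u\in\mathcal K\}$; see [7].

### Previous results

For constant coefficients, Arrieta, Rodríguez-Bernal and Valero [2] showed that the attractor consists of infinitely many equilibria and connections between them. For $\omega=0$ they found some of the connections. The conjecture that the connections are exactly those of the Chafee–Infante equation [11] is recorded as open in [15]. Moreira and Valero [13] later constructed isolating blocks for the equilibria.

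For continuous time-dependent coefficients, Caraballo, Langa and Valero [7] constructed the two extremal elements of $\mathcal K$. Valero [15] described the attractor in the cone of nonnegative functions. I know of no description of the sign-changing part.

Uniqueness for such equations is known under nondegeneracy or positivity conditions [10, 15], which fail when zeros collide. The classical zero number theory [1, 12] does not apply to (1). The unique continuation theorem of [4] concerns continuous sublinear terms with Lipschitz coefficients.

For the Chafee–Infante equation with a time-dependent coefficient far from constant, Carvalho, Langa and Robinson [8] constructed nonautonomous equilibria. Broche, Carvalho and Valero [5] proved a gradient structure and constructed the connections from $0$. The connection problem is still described as open in [3].

### New results

We extend functions on $[0,1]$ to odd functions on $\mathbb T=\mathbb R/2\mathbb Z$, and use the following terms.

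- A continuous $v$ is *tame* if it has finitely many zeros in $\mathbb T$ and is monotone near each zero at which it changes sign.
- It is *regular* if it is $C^1$ and all its zeros are simple. We then put $\sigma(v)=\operatorname{sgn}v_x(0)$.
- If $v$ has finitely many zeros, $N(v)$ is the number of its nodal intervals in $(0,1)$, so $v$ has $2N(v)$ zeros in $\mathbb T$. We put $N(0)=\infty$.

**Theorem A (Sturm property and uniqueness).**

(a) *Let $u$ be any solution on $[\tau,\infty)$, or an entire solution with $\tau=-\infty$. Then $\{t>\tau:u(t)\ne0\}=(t_*,\infty)$ for some $t_*\in[\tau,\infty]$. On $(t_*,\infty)$ the function $u(t)$ is tame, and $N(u(t))$ is nonincreasing and drops strictly at each time at which $u(t)$ is not regular.*

(b) *Every tame initial datum has exactly one solution. In particular, this holds for every nonzero point of $\mathcal A(t)$.*

Let $\xi_n$ be the bounded entire solution of the linear Dirichlet problem $\xi_t-\xi_{xx}=b+\omega\xi$ on $(0,1/n)$, extended by odd reflections. Put $\mathcal E=\{0,\pm\xi_1,\pm\xi_2,\dots\}\subset\mathcal K$. For constant coefficients these are the equilibria. An entire solution $u$ *connects $e_-$ to $e_+$* if $\|u(t)-e_\pm(t)\|_{C^1}\to0$ as $t\to\pm\infty$.

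**Theorem B (gradient structure).**

(a) *For every solution $u\not\equiv0$ there are $n\ge1$ and $\sigma=\pm1$ with $\|u(t)-\sigma\xi_n(t)\|_{C^1}\to0$ as $t\to\infty$.*

(b) *Every $u\in\mathcal K\setminus\mathcal E$ connects some $e_-\in\mathcal E$ to some $\pm\xi_n$. Either $e_-=0$, or $e_-=\pm\xi_m$ with $m>n$.*

For $u\in\mathcal K$, Theorem A shows that $t\mapsto N(u(t))\in\mathbb N\cup\{\infty\}$ is nonincreasing. Inside the interval on which it equals $k<\infty$, the sign $\sigma(u(t))=\sigma_k$ is constant. We call this signed step function, up to null sets, the *itinerary* of $u$. With $d\nu=\frac12e^{-|t|}dt$, we encode it by
$$Y_k(u)=\sigma_k\,\nu\{t:N(u(t))=k\},\qquad k\ge1 .$$
This encoding identifies the set of all nonincreasing signed step functions with
$$Q=\Big\{y\in\mathbb R^{\mathbb N}:\sum_k|y_k|\le1\Big\}.$$
We give $Q$ the product topology, and $\mathcal K$ the topology of locally uniform convergence of $u$ and $u_x$.

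**Theorem C (all connections).** *The map $Y:\mathcal K\to Q$ is continuous and surjective. Thus the successive numbers of nodal intervals, the signs and the transition times can all be prescribed. In particular:*

- *$\sigma\xi_m$ is connected to a different element $\sigma'\xi_n$ if and only if $m>n$.*
- *$0$ is connected to each $\pm\xi_n$, both by solutions that leave $0$ at a finite time and by solutions with $u(t)\neq0$ for all $t$.*

For constant coefficients this proves the conjecture, for every $0\le\omega<\pi^2$. In that case $Y$ is a semiconjugacy from the time shift on $\mathcal K$ onto a flow on $Q$ that does not depend on $b$ or $\omega$. We do not claim that $Y$ is injective.

Finally, consider
$$u_t=u_{xx}+\alpha u-\beta(t)u^3,\qquad u(t,0)=u(t,1)=0,\tag{2}$$
with $\beta$ measurable and $0<\beta_0\le\beta\le\beta_1$. For $n^2\pi^2<\alpha$, let $\zeta_n$ be the bounded entire solution that is odd about each point $j/n$, is positive on $(0,1/n)$, and has $\inf_t\|\zeta_n(t)\|_\infty>0$. These are the equilibria of [8].

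**Theorem D.** *In (2), $\sigma\zeta_m$ is connected to a different equilibrium $\sigma'\zeta_n$ if and only if $m>n$.*

### Method

For time-dependent coefficients the usual energy is not monotone. We replace it by the number of intersections of $u$ with a two-parameter family of spatially periodic solutions, averaged over the family. The area formula turns the decrease of this average into a dissipation estimate that holds at every amplitude (Proposition 3). At small amplitudes it controls multiple zeros, and at amplitudes of order one it gives convergence.

Averaged intersection numbers were used as Lyapunov functions for elastic chains by Slijepčević [14]. The map $Y$ adapts the $y$-map of Brunovský and Fiedler [6]. Section 7 uses the reflection method of Chen and Matano [9].

## 2. Preliminaries

Let $\Omega(t)=\int_0^t\omega$, and let $G_r$ be the heat kernel on $\mathbb R$. Duhamel's formula gives, for $t\ge\tau+1$,
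$$\|u(t)\|_\infty\le\|\xi_1(t)\|_\infty+Ce^{-(\pi^2-\omega_1)(t-\tau)}\|u(\tau)\|_{2}.\tag{3}$$
By parabolic $L^p$ theory, $u_t,u_{xx}\in L^p_{\rm loc}((\tau,\infty)\times\mathbb T)$ for all $p<\infty$, and $u,u_x$ are locally Hölder continuous. For data bounded in $L^2$, these bounds are uniform on unit time intervals away from the initial time. In particular they are uniform on $\mathcal K$.

Almost everywhere on $\{u=0\}$ we have $u_t=u_x=u_{xx}=0$, and hence $h=0$. So, with $\operatorname{sgn}0=0$,
$$u_t-u_{xx}=b\operatorname{sgn}u+\omega u\quad\text{a.e.}\tag{4}$$
On $\{\pm u>0\}$ the function $e^{-\Omega}u\mp\int_0^t be^{-\Omega}$ solves the heat equation. So on this set $u$ is analytic in $x$ and $u_{xx}$ is continuous.

Any sequence of solutions with bounded data has a subsequence along which $u$ and $u_x$ converge locally uniformly. The limit is a solution, since weak-$*$ limits of $\operatorname{sgn}u_j$ lie in $H_0(u)$. If the data converge, the limit has the limiting datum. In particular $\mathcal K$ is compact. The same argument, with $\tanh(ju)$ in place of $\operatorname{sgn}u$, gives existence.

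## 3. The dissipation estimate

In this section $c,C>0$ depend only on $b_0,b_1,\omega_1$, unless indicated otherwise.

### 3.1. Periodic solutions

We may assume $\omega_1>0$. Fix $\ell_0\in(1,2)$ with $\omega_1\ell_0^2<\pi^2$. For $0<\ell\le\ell_0$ put
$$\Theta_\ell(r,\cdot)=G_r*\operatorname{sgn}\sin(\pi\,\cdot/\ell),\qquad 
\phi_\ell(t,y)=\int_0^\infty b(t-r)\,e^{\Omega(t)-\Omega(t-r)}\,\Theta_\ell(r,y)\,dr .$$
Then $\phi_\ell$ is odd in $y$, is positive on $(0,\ell)$, and satisfies $\phi_\ell(t,y+\ell)=-\phi_\ell(t,y)$. It solves (4) on $\mathbb R^2$, and $\xi_n=\phi_{1/n}$.

For $y\notin\ell\mathbb Z$, the function $\phi_\ell$ is smooth in $(\ell,y)$ with locally bounded derivatives. Indeed, $\Theta_\ell(r,y)=\Theta_1(r/\ell^2,y/\ell)$ and its derivatives decay like $e^{-\pi^2r/\ell^2}$ times a power of $r$, so we may differentiate under the integral. We write a prime for $\partial_y$ and a dot for $\partial_\ell$, and set
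$$W=\phi'\dot\phi'-\phi''\dot\phi .$$

**Lemma 1.** *For $|y|\le\ell/2$ we have $\phi'\ge b_0(\ell/2-|y|)$. For all $y\notin\ell\mathbb Z$,*
$$|\phi|\ge\tfrac{b_0}{4}\ell\operatorname{dist}(y,\ell\mathbb Z),\quad|\phi'|\le C\ell,\quad|\phi''|\le C,\quad|\dot\phi|\le C(\ell+|y|),\quad c\ell\le W\le C\ell .$$

*Proof.* We claim that $\Theta,\Theta',-\Theta'',\dot\Theta,\dot\Theta'$ are nonnegative for $0<y\le\ell/2$.

On $(0,\ell)$, $\Theta$ is the Dirichlet heat flow of the constant $1$. It is therefore nonnegative and decreasing in $r$, so $\Theta''\le0$. Next,
$$\tfrac12\Theta'=\sum_j(-1)^jG_r(y-j\ell)$$
is the Dirichlet heat kernel of $(-\ell/2,\ell/2)$ with pole $0$. It is nonnegative there and increases with $\ell$. Finally, $\dot\Theta=\int_0^y\dot\Theta'\ge0$. This proves the claim.

The weight in the definition of $\phi$ lies between $b_0$ and $b_1e^{\omega_1r}$. Hence each of $\phi,\phi',-\phi'',\dot\phi,\dot\phi'$ lies between the corresponding quantities for the two stationary profiles
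$$\frac{b_0}2\,y(\ell-y),\qquad\frac{b_1}{\omega_1}\left(\frac{\cos(\sqrt{\omega_1}\,(y-\ell/2))}{\cos(\sqrt{\omega_1}\,\ell/2)}-1\right).$$
This gives all the bounds on $(0,\ell/2]$. In particular $\dot\phi\ge b_0y/2$, and
$$W\ge b_0\Big(\frac\ell2-y\Big)\frac{b_0}2+b_0\frac{b_0y}2=\frac{b_0^2\ell}4 .$$
The symmetries of $\phi$ extend the bounds to all $y$. For $W$, note that it is the Jacobian of $(y,\ell)\mapsto(\phi,\phi')$, so these symmetries make it even and $\ell$-periodic in $y$. ∎

For fixed $t$, let $\Gamma_\ell(t)$ be the closed curve $y\mapsto(\phi_\ell,\phi_\ell')$ in the $(v,p)$-plane. It is symmetric in both axes. In the first quadrant it is a graph $p=q_\ell(v)$ over $0\le v\le\phi_\ell(t,\ell/2)$. The right endpoint increases strictly with $\ell$, and $\partial_\ell(q_\ell^2/2)=W\ge c\ell$.

The curves are therefore strictly nested. They vary continuously and shrink to the origin as $\ell\to0$. Define
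$$\Lambda(t,v,p)=\begin{cases}\ell&\text{on }\Gamma_\ell(t),\\0&\text{at the origin},\\ \ell_0&\text{outside }\Gamma_{\ell_0}(t).\end{cases}$$
This function is continuous. Where $v\ne0$ and $\Lambda<\ell_0$, its gradient in $(v,p)$ is $(-\phi'',\phi')/W$. Hence
$$\Lambda^2\text{ is Lipschitz in }(v,p),\text{ uniformly in }t.\tag{5}$$

### 3.2. The tangent periodic solution

Let $u$ be a solution. Put
$$\lambda(t,x)=\Lambda(t,u,u_x),\qquad w(t,x;\ell,a)=u(t,x)-\phi_\ell(t,x-a).$$
The function $\lambda$ is continuous and vanishes exactly at the multiple zeros of $u$.

Where $0<\lambda<\ell_0$, the equations $w=w_x=0$ have the unique solution $\ell=\lambda(t,x)$, $a=a(t,x)$ modulo $2\lambda$. This solution depends continuously on $(t,x)$. On the open set $\mathcal O=\{u\ne0,\ \lambda<\ell_0\}$ define
$$\kappa(t,x)=w_{xx}\big(t,x;\lambda(t,x),a(t,x)\big),$$
and put $\kappa=0$ elsewhere. For constant coefficients, $\kappa=u_t$ on $\mathcal O$.

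Near a tangency in $\mathcal O$, the functions $u$ and $\phi_\ell(\cdot-a)$ have the same sign. So $e^{-\Omega}w$ solves the heat equation, and it is smooth in all four variables. At the tangency, the derivatives of $e^{-\Omega}(w,w_x)$ with respect to $(t,x)$ and $(\ell,a)$ are
$$e^{-\Omega}\begin{pmatrix}\kappa&0\\ *&\kappa\end{pmatrix}\quad\text{and}\quad e^{-\Omega}\begin{pmatrix}-\dot\phi&\phi'\\-\dot\phi'&\phi''\end{pmatrix}.\tag{6}$$
By the implicit function theorem, $(\lambda,a)$ is locally smooth on $\mathcal O$, and
$$\det\frac{\partial(\lambda,a)}{\partial(t,x)}=\frac{\kappa^2}{W},\qquad\lambda_x=\frac{\kappa\phi'}W,\qquad a_x=\frac{\kappa\dot\phi}W .\tag{7}$$
Choosing the representative $a$ locally so that $|x-a|\le2\lambda$, we get from Lemma 1
$$|\lambda_x|+|a_x|\le C|\kappa| .\tag{8}$$

For fixed $(\ell,a)$, a *fold* is a point $(t,x)$ at which $u\ne0$, $w=w_x=0$ and $w_{xx}\ne0$.

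**Lemma 2.** *Let $\ell$ be rational and let $L\in2\mathbb N\cap2\ell\mathbb N$. Let $z(t)$ be the number of sign changes of $w(t,\cdot;\ell,a)$ on $\mathbb R/L\mathbb Z$. For $\tau<t_0<t_1$,*
$$z(t_1)+2\,\#\{\text{folds in }(t_0,t_1]\times\mathbb R/L\mathbb Z\}\le z(t_0).$$

*Proof.* We first prove a maximum principle. As in the uniqueness arguments of [10], it is enough that one of the two solutions is nondegenerate.

Suppose that a component $P$ of $\{w>0\}$ in $[t_0,t_1]\times\mathbb R/L\mathbb Z$ does not meet $\{t=t_0\}$. Then $V=w1_P$ is continuous and $V(t_0)=0$. If $\operatorname{sgn}u\ne\operatorname{sgn}\phi$, then $|\phi|\le|w|$. Hence, in distributions,
$$V_t-V_{xx}\le2b_1\,1_{\{|\phi|\le V\}}+\omega_1V .$$
To justify this, apply the chain rule to $\chi(w)1_P$, where $\chi$ is smooth and convex, vanishes on a neighbourhood of $(-\infty,0]$, and has $\chi'\le1$. Then let $\chi(s)\to s_+$.

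By Lemma 1, the set $\{|\phi(t,\cdot)|\le r\}$ has measure at most $C_{\ell,L}\,r$. So $M(t)=\|V(t)\|_\infty$ satisfies
$$M(t)\le C'\int_{t_0}^t(t-s)^{-1/2}M(s)\,ds\qquad(t_0\le t\le t_1)$$
for some $C'$. This forces $M=0$, a contradiction. The same argument applies to $-w$.

Thus every point at time $t_1$ with $w\neq0$ is joined to time $t_0$ by a path in $\{w\ne0\}$ within the cylinder. Paths carrying opposite signs are disjoint. The Jordan curve theorem now gives $z(t_1)\le z(t_0)$, as in [12]. So $z$ is nonincreasing.

Now assume $z(t_0)<\infty$, and take $k$ folds at a time $t>t_0$. Choose points realizing $z(t)$. Add two points close to each fold, one on each side; at these $w(t)$ has the sign of $w_{xx}$ at the fold. All these signs persist at slightly earlier times. At the position of a fold, $w$ has the opposite sign at slightly earlier times, because $\partial_t(e^{-\Omega}w)=e^{-\Omega}w_{xx}$. Hence $z(t-\varepsilon)\ge z(t)+2k$ for small $\varepsilon>0$. Summing over any finite set of folds proves the lemma. ∎

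**Proposition 3.** *If $t_0>\tau$ and $u(t_0)\in H^2$, then for $0<\varepsilon\le\ell_0$,*
$$\int_{t_0}^\infty\!\!\int_{\mathbb T}1_{\{\lambda<\varepsilon\}}\,\kappa^2\,dx\,dt\le C\varepsilon^2R,\qquad R=1+\|u_{xx}(t_0)\|_{L^1}^{1/2}.$$

*Proof.* Let $F(\ell,a)$ be the number of folds in $(t_0,\infty)\times(0,2)$. Let $Z(\ell,a)$ be the number of zeros of $w(t_0,\cdot;\ell,a)$ in $[0,2)$.

*Step 1: $\int_0^{2\ell}Z\,da\le CR$.* Put $v=u(t_0)$. Let $\rho$ be the inverse of $\phi_\ell(t_0,\cdot)$ on $[-\ell/2,\ell/2]$, extended to $\mathbb R$ by constants. It is monotone and absolutely continuous. The lower bound on $\phi'$ gives $\phi(y_2)-\phi(y_1)\ge b_0(y_2-y_1)^2/4$ for $y_1<y_2$ in that interval. Hence
$$|\rho(s)-\rho(s')|\le C|s-s'|^{1/2}.$$

If $w(t_0,x;\ell,a)=0$, then modulo $2\ell$ either $a\equiv x-\rho(v(x))$ or $a\equiv x+\rho(v(x))-\ell$. By Banach's indicatrix formula,
$$\int_0^{2\ell}Z\,da\le4+2\operatorname{Var}_{\mathbb T}(\rho\circ v).$$
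Let $J$ range over the components of $\{v_x\ne0\}$ in $\mathbb T$. Since $v_x$ vanishes at the ends of $J$, we have $|v(J)|\le|J|\int_J|v_{xx}|$. The critical values of $v$ form a null set. So the indicatrix formula and the Cauchy–Schwarz inequality give
$$\operatorname{Var}_{\mathbb T}(\rho\circ v)=\sum_J|\rho(v(J))|\le C\sum_J\Big(|J|\int_J|v_{xx}|\Big)^{1/2}\le C\|v_{xx}\|_{L^1}^{1/2}.$$

*Step 2: $\int_0^{2\ell}F\,da\le CR$ for every $\ell<\ell_0$.* There are no folds at integer $x$. For rational $\ell$, Lemma 2 therefore gives
$$2\sum_{0\le j<L/2}F(\ell,a-2j)\le\sum_{0\le j<L/2}Z(\ell,a-2j).$$
Integrating over $a\in\mathbb R/2\ell\mathbb Z$ and using Step 1 proves the bound for rational $\ell$.

At a fold the first matrix in (6) is invertible, so folds persist under small changes of $(\ell,a)$. Thus $F$ is lower semicontinuous, and Fatou's lemma extends the bound to irrational $\ell$.

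*Step 3.* Apply the area formula to the local diffeomorphism $(t,x)\mapsto(\lambda,a)$ on $\{\kappa\ne0,\ \lambda<\varepsilon\}$. The identification $a\sim a+2\ell$ preserves $d\ell\,da$. So (7) yields
$$\iint_{\{t>t_0,\ \kappa\neq0,\ \lambda<\varepsilon\}}\frac{\kappa^2}{W}\,dx\,dt=\int_0^\varepsilon\!\!\int_0^{2\ell}F\,da\,d\ell\le C\varepsilon R .$$
On this set $W\le C\varepsilon$, and the estimate follows. ∎

**Corollary 4.** *For almost every $t>\tau$, either $u(t)=0$ or $u(t)$ is regular.*

*Proof.* Almost every $t_0>\tau$ is admissible in Proposition 3. Fix such a $t_0$ and any $t_1>t_0$. Let $E_\varepsilon$ be the set of $t\in(t_0,t_1)$ with $\min_x\lambda=0$ and $\max_x\lambda\ge\varepsilon$.

For $t\in E_\varepsilon$ there is an open interval on which $0<\lambda<\varepsilon$, with endpoint values $0$ and $\varepsilon$. The zeros of $u(t)$ in it are simple, hence isolated. So (8) gives
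$$\varepsilon\le C\int_{\mathbb T}1_{\{0<\lambda<\varepsilon\}}|\kappa|\,dx .$$
Integrate in $t$, and use the Cauchy–Schwarz inequality and Proposition 3:
$$|E_\varepsilon|\le CR^{1/2}\,\big|\{(t,x)\in(t_0,t_1)\times\mathbb T:0<\lambda<\varepsilon\}\big|^{1/2}.$$
As $\varepsilon\downarrow0$ the right side tends to $0$, while the sets $E_\varepsilon$ increase. So their union is null. This union contains every time in $(t_0,t_1)$ at which $u(t)$ is neither zero nor regular. ∎

## 4. Proof of Theorem A

Lemmas 5 and 7 concern bounded time intervals. In their proofs we replace $u$ by $e^{-\Omega}u$. We may then assume $\omega=0$, with $b$ still between positive constants.

**Lemma 5 (leaving a tame state).** *Two solutions with the same tame datum $v$ at time $\tau$ agree on some interval $[\tau,\tau+\varepsilon]$. On $(\tau,\tau+\varepsilon]$ they are regular, with $N\le N(v)$.*

*Proof.* Take $\tau=0$. Both solutions are continuous up to $t=0$. With $H(t)=G_t*v$, they satisfy
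$$u(t,x)=H(t,x)+\int_0^tb(s)\int_{\mathbb R}G_{t-s}(x-y)\operatorname{sgn}u(s,y)\,dy\,ds.\tag{9}$$
Let $x_i$ be the zeros of $v$ in $\mathbb R$. Put
$$J_i=[x_i-\delta,x_i+\delta],\qquad I_i=[x_i-5\delta,x_i+5\delta].$$
Choose $\delta$ so that the $I_i$ are disjoint, and so that $v$ is monotone on $I_i$ whenever it changes sign at $x_i$. For small $\varepsilon$ and $t\le\varepsilon$, both solutions have the strict sign of $v$ outside the interiors of the $J_i$. Below, constants may depend on $v$ and $\delta$, but not on $\varepsilon$.

For small $t$ and $0<r\le t$,
$$G_t(z)\ge e^{-\delta^2/t}\quad(|z|\le2\delta),\qquad G_r(z)+|G_r'(z)|\le e^{-3\delta^2/t}e^{-|z|}\quad(|z|\ge4\delta).\tag{10}$$
Consequently, for $x\in J_i$ and small $t>0$,
$$\begin{aligned}H(t,x)&\ge ce^{-\delta^2/t}&&\text{if }v\ge0\text{ on }I_i,\\ H_x(t,x)&\ge ce^{-\delta^2/t}&&\text{if }v\text{ is nondecreasing on }I_i .\end{aligned}\tag{11}$$
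For the second bound, write $v$ as a bounded nondecreasing function plus a bounded function vanishing on $I_i$. The derivative of the first summand is a nonnegative measure with positive mass on $J_i$.

*Zeros without a sign change disappear.* Suppose that $v\ge0$ on $I_i$, and that one of the solutions has $u\le0$ somewhere in $(0,\varepsilon]\times J_i$. The compact set $\{u\le0\}\cap([0,\varepsilon]\times J_i)$ meets $\{t=0\}$ only at $x_i$. So $|x-x_i|$ attains its maximum over this set at a point $(t,x)$ with $t>0$.

Say $x\ge x_i$. Then $u>0$ on $[0,t]\times(x,x+4\delta)$. Since $G$ is even, the region $|y-x|<4\delta$ contributes a nonnegative amount to the integral in (9). Therefore
$$u(t,x)\ge ce^{-\delta^2/t}-Ce^{-3\delta^2/t}>0$$
if $\varepsilon$ is small. This is a contradiction. The case $v\le0$ is symmetric.

*Each sign change produces one uniquely determined zero.* From now on, consider only indices at which $v$ changes sign. Let $\gamma_i^-(t)$ and $\gamma_i^+(t)$ be the smallest and largest points of $J_i$ at which at least one of the two solutions vanishes. The difference $\gamma_i^+-\gamma_i^-$ is upper semicontinuous. So it attains its maximum $d$ over all $i$ and all $t\in[0,\varepsilon]$.

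Suppose that $d>0$, attained at $(i,t)$. Then $t>0$, and we may assume that $v$ is nondecreasing on $I_i$. Put $x=\gamma_i^-(t)$. Among the two solutions choose $u^-$ and $u^+$, possibly equal, with $u^-(t,x)=u^+(t,x+d)=0$. By (9),
$$0=H(t,x+d)-H(t,x)+\int_0^tb(s)\int_{\mathbb R} G_{t-s}(x-y)\,g(s,y)\,dy\,ds,$$
where $g(s,y)=\operatorname{sgn}u^+(s,y+d)-\operatorname{sgn}u^-(s,y)$.

Let $|y-x|<4\delta$. If $y<\gamma_i^-(s)$, the second sign is $-1$. If $y>\gamma_i^-(s)$, then $y+d>\gamma_i^+(s)$ and the first sign is $+1$. So $g\ge0$ almost everywhere in this region.

On the whole line, $g(s,\cdot)$ is supported in the intervals $[\gamma_j^-(s)-d,\gamma_j^+(s)]$, each of length at most $2d$. Now (10) and (11) give
$$0\ge d\,\big(ce^{-\delta^2/t}-Ce^{-3\delta^2/t}\big),$$
which is false if $\varepsilon$ is small.

Hence $d=0$. The two solutions have the same sign everywhere, so they coincide by (9). The common solution has exactly one zero $\gamma_i(t)$ in $J_i$.

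Finally, $\partial_y\operatorname{sgn}u(s,\cdot)$ is a sum of masses $\pm2$ at the points $\gamma_j(s)$. If $v$ is nondecreasing on $I_i$, the mass at $\gamma_i(s)$ is positive. Differentiating (9) then gives $u_x\ge ce^{-\delta^2/t}-Ce^{-3\delta^2/t}>0$ on $J_i$. So the zeros are simple. ∎

**Lemma 6 (growth).** *Suppose that $u(t)$ is regular with $N(u(t))\le m$ for almost every $t\in[t_1,t_2]$, where $t_1>\tau$. Then for every interval $J\subset[0,1]$,*
$$\int_J|u(t_2)|\,dx\ge\int_{t_1}^{t_2}\Big(b_0|J|-2m\sup_J|u_x(t)|\Big)dt .$$

*Proof.* By (4), $\frac d{dt}\int_J|u|\ge b_0|J|+\int_Ju_{xx}\operatorname{sgn}u$ for almost every $t$. Integrate $u_{xx}$ over each of the at most $m$ subintervals on which $u$ has constant sign. ∎

**Lemma 7 (collisions).** *Let $t_0>\tau$, and suppose that $u(t)$ is regular for $t_0\le t<T$. Then $u(T)$ is tame and $N(u(T))\le N(u(t_0))$. The inequality is strict if $u(T)$ is not regular.*

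*Proof.* The number $N(u(t))$ is constant on $[t_0,T)$.

*Step 1: counting zeros.* The function $u(T)$ cannot vanish on an interval $J$. Otherwise $\sup_J|u_x(t)|\to0$ as $t\uparrow T$, and Lemma 6 gives $\int_J|u(T)|>0$.

So each zero $x_0$ of $u(T)$ lies inside arbitrarily short intervals $[x_-,x_+]$ with $u(T,x_\pm)\ne0$. For $t<T$ close to $T$, the number $k$ of zeros of $u(t)$ in such an interval is constant. If $k=0$, then $|u|$ is a positive supersolution of the heat equation there, and the maximum principle gives $u(T,x_0)\ne0$. Thus $k\ge1$.

Using disjoint intervals, we see that $u(T)$ has finitely many zeros and that $N(u(T))\le N(u(t_0))$.

*Step 2: nonzero local minima of $|u|$ stay away from $0$.* Let
$$K=\{(t,x)\in[t_0,T)\times\mathbb T:\ u_x=0,\ uu_{xx}\ge0\}.$$
By regularity, $u\neq0$ on $K$, and $K\cap\{t\le T'\}$ is compact for each $T'<T$. We claim that the minimum of $|u|$ on this compact set, if the set is nonempty, is attained at time $t_0$.

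Suppose instead that it is attained at $(t_1,x_1)$ with $t_1>t_0$ and, say, $u(t_1,x_1)>0$. Near this point $u_x$ solves the heat equation. By analyticity, $u_x(t_1,\cdot)$ vanishes at $x_1$ to some finite order $j\ge1$. Taylor's formula gives, as $r\downarrow0$,
$$r^{-j}u_x(t_1-r^2,x_1+ry)\longrightarrow A\,P_j(y)\quad\text{in }C^1_{\rm loc}.$$
Here $A\ne0$, and $P_j=e^{-\partial_y^2}y^j$ is a rescaled Hermite polynomial, with $j$ simple real zeros. If $j=1$, then $A>0$.

In every case $AP_j$ has a zero with positive slope. So $K$ contains points $(t_1-r^2,x_1+ry_r)$ with $y_r$ bounded, and with $y_r\to0$ if $j=1$. Since $u-\int_0^tb$ is a smooth solution of the heat equation, at these points
$$u=u(t_1,x_1)-\int_{t_1-r^2}^{t_1}b+r^2u_{xx}(t_1,x_1)\Big(\frac{y_r^2}2-1\Big)+o(r^2).$$
The third term is zero if $j\ge2$, and negative for small $r$ if $j=1$. So $0<u<u(t_1,x_1)$ at these points for small $r$. This contradiction proves the claim. Hence $|u|\ge\mu$ on $K$ for some $\mu>0$.

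*Step 3: tameness.* Suppose that $u(T)$ changes sign at $x_0$, say from negative to positive. Choose $x_-<x_0<x_+$ so that $x_0$ is the only zero of $u(T)$ in $[x_-,x_+]$, $|u(T)|<\mu$ there, and $u_x(T,x_\pm)>0$.

Let $t<T$ be close to $T$. Then $u_x(t,\cdot)>0$ from the last zero of $u(t)$ in this interval up to $x_+$. Otherwise the last critical point before $x_+$ would belong to $K$ and have $|u|<\mu$. Similarly, $u_x(t,\cdot)>0$ from $x_-$ up to the first zero. These zeros tend to $x_0$ as $t\uparrow T$. So $u(T)$ is nondecreasing on $[x_-,x_+]$, and $u(T)$ is tame.

*Step 4: strict decrease.* Suppose that $k=1$ at $x_0$. Then $u(T)$ changes sign there, and we use the interval of Step 3. We have $u_x>0$ on $[T-\varepsilon,T)\times[x_-,x_+]$ for some $\varepsilon>0$. There
$$(\partial_t-\partial_x^2)u_x=b\,\partial_x\operatorname{sgn}u\ge0$$
in distributions. Also, $u_x$ has a positive lower bound on the parabolic boundary. The maximum principle gives $u_x(T,x_0)>0$.

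Thus every multiple zero has $k\ge2$, which gives the strict inequality. ∎

**Proof of Theorem A.** Start at a regular time $t_0>\tau$. Regular times form an open set. At the first later nonregular time, if there is one, Lemma 7 shows that $u$ is tame and that $N$ has dropped. By Lemma 5, $u$ is regular immediately afterwards and $N$ does not increase. This can be repeated only finitely often.

Hence on $[t_0,\infty)$ the solution is nonzero and tame, and $N$ behaves as claimed. By Corollary 4, regular times are dense in the open set $\{t>\tau:u(t)\neq0\}$. This proves (a).

A solution with a tame datum is tame at all times, by (a). By Lemma 5, two such solutions cannot have a finite maximal interval of agreement. This proves (b). ∎

## 5. Proof of Theorem B

Put $D(t)=\inf_{e\in\mathcal E}\|u(t)-e(t)\|_\infty$.

**Lemma 8.** *There are $\delta_0,C>0$, depending only on $b_0,b_1,\omega_1$, with the following property. If $u(t)$ is regular, $\min_x\lambda(t,x)\le(1+\ell_0)/2$, and $\delta:=\int_0^1|\kappa(t,x)|\,dx\le\delta_0$, then $D(t)\le C\delta$.*

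*Proof.* We omit $t$ from the notation. By (8), $0<\lambda<\ell_0$ on $[0,1]$ if $\delta_0$ is small. For $x,z\in[0,1]$ let
$$\Psi(x,z)=\phi_{\lambda(x)}(z-a(x)).$$
This function is continuous in $x$. Away from the finitely many zeros of $u$, it is locally Lipschitz in $x$, and Lemma 1 and (8) give $|\partial_x\Psi|\le C|\kappa(x)|$.

Now $\Psi(z,z)=u(z)$, and $\Psi(0,\cdot)=\sigma\phi_\ell$ with $\ell=\lambda(0)$ and $\sigma=\sigma(u)$. Hence
$$\|u-\sigma\phi_\ell\|_{L^\infty(0,1)}\le C\delta .$$
In particular $|\phi_\ell(1)|\le C\delta$.

Let $n\ge1$ be an integer nearest to $1/\ell$, so that $1/n\le2\ell$. Lemma 1 gives $\ell|1-n\ell|\le C\delta$, and hence $|\ell-1/n|\le C\delta$. Since $\dot\phi$ is bounded for $y\in[0,1]$, we get $\|\phi_\ell-\xi_n\|_{L^\infty(0,1)}\le C\delta$. ∎

**Convergence.** Evaluate $\lambda$ at a maximum point of $|u(t)|$. By (3) and (5), $\min_x\lambda\le1+o(1)$ as $t\to\infty$. So Corollary 4 and Lemma 8 give
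$$\min(D(t),1)^2\le C\int_0^1\kappa^2\,dx$$
for almost all large $t$. The right side is integrable near $+\infty$, by Proposition 3 with $\varepsilon=\ell_0$. The uniform Hölder bounds make $D$ uniformly continuous there. So $D(t)\to0$ as $t\to\infty$.

If $u\in\mathcal K$, then $\min_x\lambda\le1$ at all times. In Proposition 3 we can let $t_0\to-\infty$ along a sequence on which $R$ is bounded. So $D(t)\to0$ also as $t\to-\infty$.

We have $\int_0^1\xi_n\sin(n\pi x)\,dx\ge cn^{-2}$, while $\int_0^1\xi_m\sin(n\pi x)\,dx=0$ for $m>n$. Hence, at all times, each of $\pm\xi_n$ is at distance at least $cn^{-2}$ from every other element of $\mathcal E$. Also $\|\xi_n(t)\|_\infty\le Cn^{-2}$.

Once $D$ is small enough, continuity prevents $u$ from entering or leaving a small neighbourhood of a given $\sigma\xi_n$. So at each end of the time axis, either $u-\sigma\xi_n\to0$ for some $\sigma$ and $n$, or $u\to0$. By interpolation the convergence holds in $C^1$.

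If $u-\sigma\xi_n\to0$, then eventually $N(u(t))=n$ and $\sigma(u(t))=\sigma$, by Lemma 1. If $u\to0$, Lemma 6 shows that $N(u(t))$ is unbounded at that end. At $+\infty$ this forces $u\equiv0$, by Theorem A. This proves (a).

**No homoclinic solutions.** Since $N$ is nonincreasing, it remains for (b) to consider $u\in\mathcal K$ that connects $\sigma\xi_n$ to $\sigma'\xi_n$. Then $N$ is constant, so all times are regular and $\sigma=\sigma'$.

Fix a rational $\ell<\ell_0$ with $\ell\ne1/n$, and any $a$. The curves $\Gamma_\ell(t)$ and $\Gamma_{1/n}(t)$ are disjoint. So $\sigma\xi_n(t)-\phi_\ell(t,\cdot-a)$ has only simple zeros, and their number per period does not depend on $t$.

For large $|t|$, (5) shows that every convex combination $v$ of $u(t)$ and $\sigma\xi_n(t)$ satisfies $\Lambda(t,v,v_x)\ne\ell$ everywhere. The zeros of $v-\phi_\ell(t,\cdot-a)$ therefore stay simple along this homotopy. Thus the number $z(t)$ of Lemma 2 has the same finite value near $-\infty$ and near $+\infty$. Hence there are no folds for $(\ell,a)$.

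If $\kappa\neq0$ at some point, the map $(\lambda,a)$ is open near that point by (7), and such a fold would exist. So $\kappa\equiv0$. Lemma 8 gives $D\equiv0$, and hence $u=\sigma\xi_n$. ∎

## 6. Proof of Theorem C

Put $\chi_k(v)=\sigma(v)$ if $v$ is regular with $N(v)=k$, and $\chi_k(v)=0$ otherwise. Then $Y_k(u)=\int\chi_k(u(t))\,d\nu(t)$.

**Continuity.** Suppose that solutions $u_j$ converge to $u$ in $C^1$, locally uniformly on $(\tau,\infty)$, where $\tau\ge-\infty$. We claim that
$$\chi_k(u_j(t))\to\chi_k(u(t))\quad\text{for almost every }t>\tau.\tag{12}$$
This is clear at regular times of $u$. By Theorem A, it remains to consider $\tau<t<t_*$, where $t_*$ is the time at which $u$ leaves $0$.

Pick $t'\in(t,t_*)$. If $N(u_j(t))=k$ for infinitely many $j$, then Theorem A and Lemma 6 give, along these $j$,
$$\int_0^1|u_j(t')|\,dx\ge(t'-t)(b_0-o(1)).$$
This contradicts $u(t')=0$, and (12) follows. By dominated convergence, $Y$ is continuous.

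**Surjectivity.** Let $S_m$ be the unit sphere of $\operatorname{span}\{\sin k\pi x:1\le k\le m\}$, and let
$$\Sigma_m=\Big\{y\in\mathbb R^m:\sum_k|y_k|=1\Big\}\subset Q .$$
Each $v\in S_m$ is tame, with $N(v)\le m$. Fix $\tau\in\mathbb R$. By Theorem A and Lemma 5 there is a unique solution $u_v$ with $u_v(\tau)=v$, and $N(u_v(t))\le m$ for all $t\ge\tau$. Uniqueness and compactness show that $v\mapsto u_v$ is continuous and odd.

Define
$$Y_k^\tau(v)=\frac1{\nu((\tau,\infty))}\int_\tau^\infty\chi_k(u_v(t))\,d\nu(t),\qquad1\le k\le m .$$
The sign $\sigma(u_v(t))$ is constant while $N$ is constant, so $Y^\tau(v)\in\Sigma_m$. By (12), $Y^\tau:S_m\to\Sigma_m$ is a continuous odd map between $(m-1)$-spheres. By Borsuk's theorem it is surjective.

Given $y\in\Sigma_m$, choose $\tau_j\to-\infty$ and $v_j\in S_m$ with $Y^{\tau_j}(v_j)=y$. A subsequence of the corresponding solutions converges to some $u\in\mathcal K$. By (12), $Y(u)=y$.

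The union of the $\Sigma_m$ is dense in $Q$: truncate a point of $Q$ and put the missing mass in the next coordinate. Since $Y(\mathcal K)$ is compact, it equals $Q$.

**Connections.** By Section 5, the itinerary of $u\in\mathcal K$ determines its limits at both ends. We choose $y$ as follows, with all unspecified coordinates zero.

- For $m>n$, take $y_m=\sigma/2$ and $y_n=\sigma'/2$. This connects $\sigma\xi_m$ to $\sigma'\xi_n$.
- Take $y_n=\sigma'/2$. This gives a solution that vanishes for $t\le0$ and approaches $\sigma'\xi_n$.
- Take $y_{n+i}=\sigma'2^{-i-1}$ for $i\ge0$. This gives a connection from $0$ to $\sigma'\xi_n$ with $u(t)\ne0$ for all $t$.

The necessity of $m>n$ is part of Theorem B. ∎

## 7. Proof of Theorem D

We use the classical zero number theorem [1, 12]. Let $w\not\equiv0$ solve $w_t=w_{xx}+c(t,x)w$ on a circle, with $c$ bounded and with a continuous initial datum. Then after the initial time $w(t)$ has finitely many zeros. Their number is nonincreasing, is at most the number of sign changes of the datum, and drops strictly across each time at which there is a multiple zero.

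This applies to solutions of (2) and to their differences. Solutions of (2) with bounded data are uniformly bounded, and they have the compactness properties of Section 2.

*Step 1: the equilibria.* Existence of $\zeta_n$ follows by starting from the subsolution $\varepsilon\sin n\pi x$ on $(0,1/n)$ at times $\tau\to-\infty$. We recall the proof of uniqueness, since we need it for measurable $\beta$.

Let $U,\tilde U$ both have the defining properties of $\zeta_n$. Uniform $C^1$ bounds and the lower bound for the Dirichlet heat kernel give, on $\mathbb R\times(0,1/n)$,
$$c\sin n\pi x\le U,\tilde U\le C\sin n\pi x .\tag{13}$$
Suppose that $q=\sup U/\tilde U>1$. Then $w=q\tilde U-U\ge0$ satisfies
$$w_t-w_{xx}+Cw\ge\beta_0(q^3-q)\tilde U^3 .$$
Hence $w\ge c'\sin n\pi x$ with $c'>0$, which contradicts the definition of $q$. By symmetry, $U=\tilde U$.

By (13) and the uniform Hölder bounds, $\zeta_n(t)$ is regular uniformly in $t$. So a connection from $\sigma\zeta_m$ to $\sigma'\zeta_n$ requires $m\ge n$, and $m=n$ forces $\sigma=\sigma'$. This proves necessity. From now on let $n<m$ and $m^2\pi^2<\alpha$.

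*Step 2: a lower bound.* Choose a rational $\ell$ with $\pi/\sqrt\alpha<\ell<1/m$, and choose $L\in2\mathbb N\cap2\ell\mathbb N$. For small $\varepsilon>0$, the function $\psi=\varepsilon\sin(\pi x/\ell)$ is a subsolution of (2) on $(0,\ell)$.

Each $v\in S_m$ has at most $mL$ zeros on $\mathbb R/L\mathbb Z$, counted with multiplicity. By Hurwitz's theorem and compactness of $S_m$, we can fix $\varepsilon$ so small that the same bound holds for every $v-\psi$.

Let $u_v$ and $u_\psi$ be the $L$-periodic solutions with these data at time $\tau$. At the $L/\ell>mL$ points $(j+\frac12)\ell$, the values of $u_\psi(t)$ alternate in sign and have modulus at least $\varepsilon$. If $\|u_v(t)\|_\infty<\varepsilon$, then $u_v(t)-u_\psi(t)$ would have more than $mL$ sign changes. Therefore
$$\|u_v(t)\|_\infty\ge\varepsilon\qquad\text{for all }v\in S_m,\ \tau\in\mathbb R,\ t\ge\tau .$$

*Step 3: the itinerary.* By Step 2, limits of the solutions $u_v$ are nonzero, and hence regular at almost all times. So (12) holds for them, and the Borsuk argument of Section 6 applies. It gives a bounded entire solution $u$, a limit of solutions $u_v$, with $\|u(t)\|_\infty\ge\varepsilon$ and
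$$\big(N(u(t)),\sigma(u(t))\big)=\begin{cases}(m,\sigma),&t<0,\\(n,\sigma'),&t>0.\end{cases}$$

*Step 4: the limits.* For $a\in\mathbb R$ put $w_a(t,x)=u(t,x)+u(t,2a-x)$. This is a difference of two solutions on $\mathbb T$. For the approximating solutions, its initial datum is a trigonometric polynomial of degree at most $m$. So $w_a(t)$ has at most $2m$ sign changes. Hence either $w_a\equiv0$, or its number of zeros is constant near $-\infty$ and constant near $+\infty$.

Let $t_j\to-\infty$. Along a subsequence, $\beta(\cdot+t_j)$ converges weak-$*$ to some $\bar\beta$. Along a further subsequence, $u(\cdot+t_j)$ and $\zeta_m(\cdot+t_j)$ converge in $C^1$, locally uniformly in time, to entire solutions $U$ and $\tilde U$ of (2) with coefficient $\bar\beta$.

Suppose that $U(t,a)=0$. Then $U(t,x)+U(t,2a-x)$ has a multiple zero at $x=a$. If this difference of solutions were not identically zero, its zero number would drop between two nearby times at which all its zeros are simple. The zero number of $w_a$ would then drop near $t+t_j$ for all large $j$, which is impossible.

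Thus $U$ is odd, at all times, about each of its zeros. Its zeros are therefore independent of time and equally spaced. Comparing with $u(\cdot+t_j)$ at a regular time of $U$, we find that the zero set is $\frac1m\mathbb Z$ and that $\sigma U>0$ on $(0,1/m)$. Also $\|U(t)\|_\infty\ge\varepsilon$. Step 1, applied to $\bar\beta$, gives $U=\sigma\tilde U$.

The sequence $t_j$ was arbitrary, so $\|u(t)-\sigma\zeta_m(t)\|_{C^1}\to0$ as $t\to-\infty$. The same argument gives $\|u(t)-\sigma'\zeta_n(t)\|_{C^1}\to0$ as $t\to+\infty$. ∎

## References

1. S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).
2. J. M. Arrieta, A. Rodríguez-Bernal, J. Valero, Dynamics of a reaction-diffusion equation with a discontinuous nonlinearity, *Internat. J. Bifur. Chaos* 16 (2006).
3. J. Banaśkiewicz, Rigorous $C^1$ integration of dissipative PDEs, arXiv:2604.01046 (2026).
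4. A. Banerjee, R. Manna, Space like strong unique continuation for sublinear parabolic equations, arXiv:1812.10246.
5. R. C. D. S. Broche, A. N. Carvalho, J. Valero, A non-autonomous scalar one-dimensional dissipative parabolic problem: the description of the dynamics, *Nonlinearity* 32 (2019); arXiv:1804.10156.
6. P. Brunovský, B. Fiedler, Connecting orbits in scalar reaction diffusion equations, *Dynamics Reported* 1 (1988).
7. T. Caraballo, J. A. Langa, J. Valero, Extremal bounded complete trajectories for nonautonomous reaction-diffusion equations with discontinuous forcing term, *Rev. Mat. Complut.* 33 (2020).
8. A. N. Carvalho, J. A. Langa, J. C. Robinson, Structure and bifurcation of pullback attractors in a non-autonomous Chafee–Infante equation, *Proc. Amer. Math. Soc.* 140 (2012).
9. X.-Y. Chen, H. Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, *J. Differential Equations* 78 (1989).
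10. E. Feireisl, J. Norbury, Some existence, uniqueness and nonuniqueness theorems for solutions of parabolic equations with discontinuous nonlinearities, *Proc. Roy. Soc. Edinburgh Sect. A* 119 (1991).
11. D. Henry, Some infinite-dimensional Morse–Smale systems defined by parabolic partial differential equations, *J. Differential Equations* 59 (1985).
12. H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 29 (1982).
13. E. M. Moreira, J. Valero, The existence of isolating blocks for multivalued semiflows, arXiv:2302.04309.
14. S. Slijepčević, The Aubry–Mather theorem for driven generalized elastic chains, arXiv:1305.1109.
15. J. Valero, Characterization of the attractor for nonautonomous reaction-diffusion equations with discontinuous nonlinearity, *J. Differential Equations* 275 (2021).
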